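\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Overdamped Quasinormal Modes and Area Spectrum of Lifshitz Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scalar quasinormal spectrum of the $z=3$ Lifshitz black hole of new massive gravity. For every mass above the Breitenlohner-Freedman bound and every angular momentum, the damping times are the eigenvalues of an explicit positive tridiagonal matrix. The frequencies are therefore purely imaginary, and the closed formula in the literature turns out not to be exact. We also prove that all modes are purely damped for a family of Lifshitz black holes in any dimension. For Einstein-Maxwell-dilaton branes with $D$ transverse directions and zero momentum this happens if and only if $z\geq D$, as had been observed numerically. We solve the circularly symmetric gravitational perturbations of the $z=3$ black hole and find no growing mode. Finally, we show that its overtones have asymptotic spacing $2\pi T$, which changes its area spectrum and gives an entropy quantum $2\pi$.
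\end{abstract}

\maketitle

\section{Introduction}

Since the work of Regge and Wheeler~\cite{rw} and Vishveshwara~\cite{vish} it has been known that a perturbed black hole relaxes through quasinormal modes (QNMs), whose quasinormal frequencies (QNFs) are complex (see~\cite{bcs} for a review). In gauge-gravity duality these frequencies govern the approach to thermal equilibrium~\cite{hh}. The eigenvalue problem that defines them is not self-adjoint, so it is usually hard to say anything rigorous about the whole spectrum unless the radial equation is hypergeometric.

High overtones also enter proposals for the quantization of the horizon area~\cite{bek,hod,kuns}. In Maggiore's version~\cite{magg} the area quantum is fixed by their asymptotic spacing.

Here we are concerned with Lifshitz black holes, and first of all with the $z=3$ solution~\cite{aggh} of new massive gravity (NMG)~\cite{nmg}. Cuadros-Melgar, de Oliveira, and Pellicer~\cite{cop} studied probe fields on it. From a connection formula for confluent Heun functions they obtained closed, purely imaginary scalar QNFs and an area quantum proportional to $\sqrt6-2$. They left metric perturbations open. Myung and Moon~\cite{mm} rederived the same frequencies, and Giacomini {\it et al.}~\cite{gia} gave a positivity argument for the absence of growing scalar modes.

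Purely imaginary spectra were then suggested to be typical of Lifshitz black holes~\cite{mm,abd}. For Einstein-Maxwell-dilaton (EMD) branes with $D$ transverse directions, Sybesma and Vandoren~\cite{sv} found numerically that the zero-momentum modes are overdamped for $z\geq D$ and oscillate for $z<D$ (see also~\cite{gjsv,ksst}). As far as we know, overdamping has been proved only in hypergeometric cases, such as $z=D$~\cite{sv,amano} and the $z=2$ solutions of~\cite{gia,abd}.

In this paper we prove overdamping without solving the radial equation, for the family of blackening factors $1-(r_+/r)^p$. It holds at zero momentum whenever $2z\geq p$, and at every momentum whenever $z\geq p\geq2$. We also prove that the EMD threshold is sharp, and we find the high overtones for all $2z>p$. For the NMG black hole we reduce the problem to a Hermitian one. This replaces the formula of~\cite{cop,mm} and also applies to circularly symmetric metric perturbations.

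Several of the tools come from other problems. The use of monodromy for QNMs follows Motl and Neitzke~\cite{mn}. The comparison of two spectral determinants, and the integration along complex rays, are adapted from the reality proofs for $\mathcal{PT}$-symmetric oscillators of Dorey, Dunning, and Tateo~\cite{ddt} and Shin~\cite{shin}. The Hermitian reduction combines Leaver's recurrence method~\cite{leaver} with a device used for zeros of special functions~\cite{ikebe}.

Section II introduces the backgrounds. Section III treats the scalar field on the whole family, and Section IV gives the spectrum of the NMG black hole. Gravitational perturbations are studied in Section V and the area spectrum in Section VI. Section VII contains our conclusions.

\section{Lifshitz Black Holes}

With the couplings fixed in terms of a length $l$, the NMG action is proportional to
\begin{equation}\label{action}
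\int d^3x\sqrt{-g}\left[R+\frac{13}{l^2}+2l^2\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right)\right].
\end{equation}
It admits the black hole~\cite{aggh}
\begin{equation}\label{bh}
ds^2=-\frac{r^4}{l^4}\left(\frac{r^2}{l^2}-M\right)dt^2+\frac{dr^2}{r^2/l^2-M}+r^2d\phi^2 ,
\end{equation}
with horizon $r_+=l\sqrt M$ and temperature $T=M^{3/2}/(2\pi l)$.

After a rescaling that sets $l=r_+=1$, this metric belongs to the family
\begin{equation}\label{family}
ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2d\vec y^{\,2},\qquad f=1-r^{-p},
\end{equation}
where $z,p>0$, the vector $\vec y$ has $D$ components, and $T=p/4\pi$. The NMG black hole has $(z,p,D)=(3,2,1)$, and its azimuthal number $\kappa$ corresponds to the momentum $k=\kappa/\sqrt M$. The EMD branes~\cite{taylor} have $p=z+D$. We shall use
\begin{equation}
x=r^{-p},\qquad \sigma=\frac{i\omega}{4\pi T},\qquad a=\frac{2z}{p}-2 .
\end{equation}
The boundary is at $x=0$, the horizon at $x=1$, and $r=0$ at $x=\infty$. A mode decays if ${\rm Re}\,\sigma>0$, and it is purely damped if $\sigma>0$. Below, $C$ denotes positive constants independent of $\sigma$.

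\section{Scalar Perturbation}

\subsection{Radial equation and monodromy}

In the Klein-Gordon equation $\Box\Phi=m^2\Phi$ we set
$\Phi=e^{-i\omega t+i\vec k\cdot\vec y}\,x^{(z+D-p)/2p}\,\psi(x)$. This gives
\begin{equation}\label{master}
\big[(1-x)\psi'\big]'=\left[\frac{\sigma^2x^a}{1-x}+U\right]\psi,\qquad
U=\frac{h(h-1)}{x^2}+\frac{\beta}{x}+\frac{k^2}{p^2}\,x^{2/p-2},
\end{equation}
where
\begin{equation}
h=\frac12+\frac\alpha p,\qquad \alpha=\sqrt{\frac{(z+D)^2}{4}+m^2l^2},\qquad
\beta=-\frac{(z+D-p)^2}{4p^2}.
\end{equation}
Throughout the paper we assume
\begin{equation}\label{range}
h>\tfrac12,\qquad h^2+\beta>0 .
\end{equation}
The first condition says that the mass is above the Breitenlohner-Freedman bound. It implies the second when $z+D\leq2p$, which covers the NMG and EMD solutions.

Introducing the tortoise coordinate $\rho=\int_0^x x^{a/2}dx/(1-x)$ and $\psi=x^{-a/4}Y$, we can also write Eq.~(\ref{master}) as
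\begin{equation}\label{schr}
\partial_\rho^2Y=(\sigma^2+V)Y,\qquad
V=\frac{1-x}{x^a}\left[U-\frac{a(a+4)}{16x^2}+\frac{a^2}{16x}\right].
\end{equation}
Near the boundary,
\begin{equation}\label{nearb}
V=\frac{\nu^2-1/4}{\rho^2}+O(|\rho|^{\delta-2}),\qquad \nu=\frac{2h-1}{a+2}=\frac\alpha z ,
\end{equation}
where $\delta$ is any number in $(0,1)$ not exceeding $\min(p,2)/z$.

Let $\psi_0\simeq x^h$ be the normalizable solution at $x=0$. It is entire in $\sigma^2$. A QNM must be regular on the future horizon, which means
\begin{equation}\label{qnm}
\psi_0=(1-x)^{-\sigma}\times(\hbox{a function holomorphic at }x=1).
\end{equation}
Let $\psi_+$ and $\psi_-$ be the continuations of $\psi_0$ to $x>1$ through the upper and lower half-planes. For a QNM,
\begin{equation}\label{mono}
e^{-i\pi\sigma}\psi_+=e^{i\pi\sigma}\psi_- .
\end{equation}
In terms of the constant Wronskian $[u,v]=(1-x)(uv'-u'v)$ we define the entire function
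\begin{equation}
{\cal W}(\sigma^2)=[\psi_+,\psi_-].
\end{equation}
It vanishes exactly when $\psi_0$ is an eigenvector of the monodromy around $x=1$, that is, when (\ref{qnm}) holds for $\sigma$ or for $-\sigma$. This includes integer $2\sigma$, where the eigenvectors are the solutions without a logarithm.

The standard argument excludes ${\rm Re}\,\sigma\leq0$. If ${\rm Re}\,\sigma<0$ or $\sigma=0$, a QNM $\psi_0=x^hu$ satisfies
\begin{equation}
\int_0^1x^{2h}\left[(1-x)|u'|^2+\left(\frac{h^2+\beta}{x}+\frac{k^2}{p^2}x^{2/p-2}+\frac{\sigma^2x^a}{1-x}\right)|u|^2\right]dx=0 .
\end{equation}
This forces $\sigma^2<0$, a contradiction. If $\sigma=i\tau$ with real $\tau\neq0$, then $\psi_0$ is real on $(0,1)$. Near the horizon it behaves as ${\cal A}(1-x)^{-\sigma}+\bar{\cal A}(1-x)^{\sigma}$ with ${\cal A}\neq0$, so it is not a QNM. Thus, the QNFs correspond one to one to the zeros of $\cal W$, with ${\rm Re}\,\sigma>0$.

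For later use, let $\psi_{\rm in}\simeq(x-1)^{-\sigma}$ and $\psi_{\rm out}\simeq(x-1)^{\sigma}$ be the Frobenius solutions on $x>1$. Their Wronskian is $-2\sigma$. For $\sigma=i\tau$ they are complex conjugates, and
\begin{equation}\label{realfreq}
\psi_\pm=e^{\mp\pi\tau}{\cal A}\,\psi_{\rm in}+e^{\pm\pi\tau}\bar{\cal A}\,\psi_{\rm out},\qquad
|{\cal W}(-\tau^2)|=4\tau\sinh(2\pi\tau)\,|{\cal A}|^2 .
\end{equation}

\subsection{Absence of oscillating modes}

We consider two cases:
\begin{itemize}
\item[(A)] $a>0$, with $k=0$ or $p\geq2$;
\item[(B)] $-1<a<0$, with $k=0$.
\end{itemize}
In both, $U=O(1/x)$ at infinity. We shall compare $\psi_\pm$ with the solution $\chi$ that is recessive there, defined on the logarithmic cover of $|x|>1$.

In case (A) put $w=\int_2^xx^{a/2}dx/(x-1)\simeq2x^{a/2}/a$. Then $V=O(w^{-2})$, and Volterra iteration in Eq.~(\ref{schr})~\cite{olver} gives
\begin{equation}\label{chiA}
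\chi=x^{-a/4}e^{-\sigma w}\left[1+O(1/|\sigma w|)\right],
\end{equation}
uniformly for large $|w|$ with $|\sigma w|\geq1$ and $|\arg(\sigma w)|\leq\pi/2$. In case (B), iteration in the variable $\log x$ gives
\begin{equation}\label{chiB}
\chi=x^{-\sqrt{-\beta}}\left[1+O\big(|x|^{-1}+|\sigma^2x^a|\big)\right]
\end{equation}
for $|x|\geq2$ and $|\sigma^2x^a|\leq1$. Both estimates can be differentiated. The solution $\chi$ is holomorphic in $\sigma$ for $|\arg\sigma|<\pi$, and real for $\sigma>0$, $x>1$. We define
\begin{equation}
J_\pm(\sigma)=[\psi_\pm,\chi].
\end{equation}
We are going to show that $|J_-|\leq|J_+|$ in the quadrant $0<\arg\sigma<\pi/2$.

Let us begin with the edges of the quadrant. For $\sigma>0$ we have $J_-=\bar J_+$. For $\sigma=i\tau$, $\tau>0$, write $\chi={\cal B}\psi_{\rm in}+{\cal C}\psi_{\rm out}$. The flux $(x-1)\,{\rm Im}(\bar\chi\chi')$ is constant on $x>1$. Evaluating it at both ends gives $|{\cal B}|^2-|{\cal C}|^2=1$ in case (A) and $|{\cal B}|^2-|{\cal C}|^2=0$ in case (B). From Eq.~(\ref{realfreq}),
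\begin{equation}\label{edge}
|J_+|^2-|J_-|^2=8\tau^2\sinh(2\pi\tau)\,|{\cal A}|^2\left(|{\cal B}|^2-|{\cal C}|^2\right)\geq0 .
\end{equation}

Next we show that $J_+$ has no zero in the closed quadrant with the origin removed. If $J_+=0$, the continuation $\psi$ of $\psi_0$ to the upper half-plane is proportional to $\chi$. We multiply Eq.~(\ref{master}) by $\bar\psi$ and integrate along a ray $x=\xi e^{i\vartheta}$ on which the boundary term at infinity vanishes. The result is
\begin{equation}\label{ray}
e^{-i\vartheta}{\cal H}+\int_0^\infty\left[\beta|\psi|^2-\xi^2|\partial_\xi\psi|^2+
\left(\frac{\sigma^2x^{a+1}}{1-x}+\frac{k^2}{p^2}x^{2/p-1}\right)|\psi|^2\right]\frac{d\xi}{\xi}=0 ,
\end{equation}
where
\begin{equation}
{\cal H}=\int_0^\infty\left[|\partial_\xi\psi|^2+\frac{h(h-1)}{\xi^2}|\psi|^2\right]d\xi>0
\end{equation}
by Hardy's inequality, because $h(h-1)>-1/4$.

In case (A) the imaginary axis is covered by (\ref{edge}), which is then strict. For $0\leq\arg\sigma<\pi/2$ we choose
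\begin{equation}
\vartheta=\frac{\pi-2\arg\sigma}{a+1}\in(0,\pi).
\end{equation}
On this ray $\arg(\sigma x^{a/2})=(\pi-\vartheta)/2$, so $\chi$ decays exponentially in $|w|$. Moreover, $\sigma^2x^{a+1}<0$, ${\rm Im}\,(1-x)^{-1}>0$, and ${\rm Im}\,(k^2x^{2/p-1})\leq0$. The left side of (\ref{ray}) then has a strictly negative imaginary part, which is impossible.

In case (B) we choose $\vartheta=\pi$. By (\ref{chiB}) the integrals converge and the boundary term vanishes. Since $\beta\leq0$, Eq.~(\ref{ray}) requires $\sigma^2e^{i\pi(a+1)}>0$. This is again impossible, because $0<2\arg\sigma+\pi(a+1)<2\pi$.

It remains to control the growth of $J_-/J_+$. We start $\psi_0$ at $x=\min(\frac12,|\sigma|^{-2/(a+2)})$, where its Volterra series is uniformly bounded. We start $\chi$ at $|w|=\max(C,1/|\sigma|)$, $\sigma w>0$, in case (A), and at $x=\max(2,|\sigma|^{2/|a|})$ in case (B). Each of these points is joined to $x=2$ by a path that stays away from $x=1$ and has length $O(1+|\log|\sigma||)$ in the variable $\log x$. Along it $\sigma^2x^{a+2}/(1-x)^2=O(1+|\sigma|^2)$. The first-order system for $\psi$ and $x\psi'/(1+|\sigma|)$ therefore has coefficients $O(1+|\sigma|)$, and Gronwall's inequality yields
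\begin{equation}\label{growth}
\log|J_\pm|\leq C(1+|\sigma|)\big(1+|\log|\sigma||\big),\qquad|\arg\sigma|\leq3\pi/4 .
\end{equation}

For a lower bound we use the following consequence of the Ahlfors-Heins theorem~\cite{ah}. If $v\not\equiv-\infty$ is subharmonic and bounded above in ${\rm Re}\,\zeta>0$, then $v\geq-C|\zeta|$ on a sequence of arcs $|\zeta|=R_j\to\infty$, $|\arg\zeta|\leq3\pi/8$. By (\ref{growth}) it applies, for large $C$ and for either sign, to
\begin{equation}
v=\log|J_+|-C\,{\rm Re}\big(\zeta^{5/6}+\zeta^{-5/6}\big),\qquad \zeta=(e^{-i\pi/4}\sigma)^{\pm3/2}.
\end{equation}
Hence $\log|J_-/J_+|\leq C|\sigma|^{3/2}$ on arbitrarily large arcs across the quadrant, and $\log|J_-/J_+|\leq C|\sigma|^{-3/2}$ on arbitrarily small ones. Seen from a fixed point, these arcs have harmonic measure $O(|\sigma|^{-2})$ and $O(|\sigma|^{2})$, respectively. The function $\log|J_-/J_+|$ is subharmonic in the quadrant and nonpositive on its edges. The maximum principle thus makes it nonpositive inside, and
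\begin{equation}\label{theta}
\Theta(\sigma)=e^{2\pi i\sigma}\frac{J_-(\sigma)}{J_+(\sigma)}\qquad\hbox{satisfies}\qquad
|\Theta|\leq e^{-2\pi\,{\rm Im}\,\sigma}<1,\qquad0<\arg\sigma<\frac\pi2 .
\end{equation}
However, Eq.~(\ref{mono}) gives $\Theta=1$ at every QNF. There is therefore no QNF in this quadrant and, by complex conjugation, none in the one below it.

The zeros of $\cal W$ are also simple. On $\sigma>0$ we have $|\Theta|=1$, with $|\Theta|<1$ just above the axis, so $\Theta'\neq0$ there. For ${\rm Re}\,\sigma>0$ we can write $e^{-i\pi\sigma}\psi_+-e^{i\pi\sigma}\psi_-=E(\sigma)\psi_{\rm out}$ with $E$ holomorphic, since the ingoing part cancels. Then
\begin{equation}
E\,[\psi_{\rm out},\chi]=e^{-i\pi\sigma}J_+(1-\Theta),\qquad
{\cal W}=e^{i\pi\sigma}E\,[\psi_{\rm out},\psi_-].
\end{equation}
The first identity shows that $E$ has simple zeros. In the second, $[\psi_{\rm out},\psi_-]\neq0$ because $-\sigma$ is not a QNF.

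Finally, at fixed $U$ the function $\cal W$ depends continuously on $a$, and by (\ref{realfreq}) it never vanishes identically. Hurwitz's theorem extends the reality of its zeros to the limits $a=0$ and $a=-1$. We have thus proved the following result.

{\it Under the conditions (\ref{range}), all scalar QNFs of the metric (\ref{family}) lie on the negative imaginary axis if $k=0$ and $2z\geq p$. The same holds for every $k$ if $z\geq p\geq2$. The frequencies are simple, except possibly when $2z=p$ or $z=p$.}

\subsection{The threshold for EMD branes}

For the EMD branes $\beta=0$, and $2z\geq p$ reads $z\geq D$. Let us now take $k=0$ and $z<D$, so that $-2<a<-1$.

First we check that there are infinitely many QNFs. The estimate of $\psi_\pm$ leading to (\ref{growth}) holds for all $a>-2$, so $\cal W$ has order at most $1/2$ in $\sigma^2$. If it had finitely many zeros it would be a polynomial. For $\sigma=i\tau$ consider ${\cal E}=Y^2+(\partial_\rho Y)^2/\tau^2$, with $Y=x^{a/4}\psi_0$. It obeys $|\partial_\rho\log{\cal E}|\leq|V|/\tau\leq C/(\tau\rho^2)$ and tends to $4|{\cal A}|^2$ at the horizon. At $\rho=\epsilon/\tau$, with $\epsilon$ small and fixed, $Y$ is comparable to $\tau^{-\nu-1/2}$. Hence $|{\cal A}|\geq\tau^{-\nu-1/2}/C$ for large $\tau$. By (\ref{realfreq}), $\cal W$ grows exponentially and is not a polynomial.

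Now suppose that there is a sequence of real QNFs $\sigma_j\to+\infty$. By (\ref{mono}), $G_j=e^{-i\pi\sigma_j}\psi_+$ is real on $x>1$. Put $x=L_jX$ with $L_j=\sigma_j^{2/|a|}$, and multiply $G_j$ by a positive constant so that its Cauchy data at $X=1$ have unit norm. A subsequence converges, locally uniformly for $X\neq0$ and $0\leq\arg X\leq\pi$, to a nonzero solution of
\begin{equation}\label{limit}
(X\partial_X)^2G=X^aG
\end{equation}
that is real for $X>0$. We multiply Eq.~(\ref{master}) by $\bar G_j$, integrate along $X=\xi e^{i\pi}$, and take the imaginary part. This gives
\begin{equation}
\sin(\pi a)\int_0^1\frac{\xi^a|G_j|^2}{\xi+1/L_j}\,d\xi=(1+1/L_j)\,{\rm Im}\big(\bar G_j\partial_\xi G_j\big)\Big|_{\xi=1}.
\end{equation}
The right side is bounded, so $\int_0^1\xi^{a-1}|G|^2d\xi<\infty$ by Fatou's lemma.

Equation (\ref{limit}) is the modified Bessel equation of order zero in $Z=2X^{a/2}/|a|$. On the ray we have $0<\arg(e^{i\pi}Z)<\pi/2$, and $|Z|\to\infty$ as $\xi\to0$. Convergence of the integral therefore requires
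\begin{equation}
G\propto K_0(e^{i\pi}Z)=K_0(Z)-i\pi I_0(Z).
\end{equation}
No nonzero multiple of this function is real for $Z>0$, which is a contradiction.

{\it Thus, at zero momentum all scalar QNFs of an EMD brane are purely imaginary if $z\geq D$. If $z<D$, there are infinitely many QNFs and all but finitely many have a nonzero real part.}

\subsection{Asymptotic frequencies}

Let $a>-1$, with $k$ arbitrary. We compute $\cal W$ along a path on which $\rho$ is imaginary. To see that such a path exists, choose $\vartheta_0$ with $\pi/(a+2)<\vartheta_0<\pi$ and $a\vartheta_0<\pi$, and consider the sector $0<\arg x<\vartheta_0$. On its upper edge,
\begin{equation}
\arg d\rho=(1+a/2)\vartheta_0-\arg(1-x)\in(\pi/2,3\pi/2),
\end{equation}
so ${\rm Re}\,\rho<0$ there. As $x\to\infty$ in the sector, ${\rm Re}\,\rho$ tends to a negative constant if $a<0$, and to $-\infty$ if $a\geq0$. On the lower edge, $\rho>0$ for $x<1$, ${\rm Re}\,\rho\to+\infty$ at $x=1$, and ${\rm Im}\,\rho=\pi$ for $x>1$.

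The level curve ${\rm Re}\,\rho=0$ leaves the origin at the angle $\pi/(a+2)$. It meets no critical point, and ${\rm Im}\,\rho$ increases along it. It can therefore end only at a point $x>1$, where $\rho=i\pi$.

On this curve and its mirror image we write $\rho=\pm is$, $0<s\leq\pi$. Up to factors independent of $\sigma$, the functions $x^{a/4}\psi_\pm$ become the solutions $y_\pm\simeq s^{\nu+1/2}$ of
\begin{equation}
-\ddot y_\pm+\left[\frac{\nu^2-1/4}{s^2}+Q_\pm(s)\right]y_\pm=\sigma^2y_\pm,\qquad|Q_\pm|\leq Cs^{\delta-2},
\end{equation}
and ${\cal W}\propto(y_+\dot y_-+\dot y_+y_-)|_{s=\pi}$. For $Q_\pm=0$ the solution is a constant times $\sigma^{-\nu}\sqrt s$ times the Bessel function of order $\nu$ and argument $\sigma s$. For $|\sigma|\geq1$, the corrections to $y_\pm(\pi)$ and $\dot y_\pm(\pi)/\sigma$ are bounded by~\cite{kst}
\begin{equation}
C|\sigma|^{-\nu-1/2}e^{\pi|{\rm Im}\,\sigma|}\int_0^\pi\frac{s\,|Q_\pm(s)|}{1+|\sigma|s}\,ds .
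\end{equation}
This estimate comes from the Volterra series and involves only $|Q_\pm|$, so it holds for complex potentials. The integral is $O(|\sigma|^{-\delta})$. Using the large-argument form of the Bessel function we obtain, for ${\rm Re}\,\sigma\geq0$,
\begin{equation}\label{Wasym}
{\cal W}\propto\sigma^{-2\nu}\left[\cos(2\pi\sigma-\pi\nu)+O\big(|\sigma|^{-\delta}e^{2\pi|{\rm Im}\,\sigma|}\big)\right].
\end{equation}

By Rouch\'e's theorem there is exactly one zero of $\cal W$ within $O(|\sigma|^{-\delta})$ of each large zero of the cosine. It is real, because the spectrum is invariant under conjugation of $\sigma$. To fix the overtone number we follow the semicircle $2|\sigma|=N+\nu$, with $N$ a large integer, which is a full circle in $\sigma^2$. The argument of (\ref{Wasym}) increases by $-2\pi\nu+2\pi(N+\nu)+o(1)$, so exactly $N$ zeros lie inside. Labeling them by $n=0,1,\dots$ in order of increasing modulus, we conclude that, {\it for $2z>p$ and any fixed momentum,}
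\begin{equation}\label{asym}
\omega_n=-2\pi iT\left[n+\frac12+\nu+O(n^{-\delta})\right].
\end{equation}

\section{Spectrum of the Three-Dimensional Black Hole}

For the black hole (\ref{bh}) we have $a=1$ and $U=h(h-1)/x^2+b/x$, with
\begin{equation}\label{hb}
h=\frac{1+\sqrt{4+m^2l^2}}{2},\qquad b=\frac14\left(\frac{\kappa^2}{M}-1\right).
\end{equation}
Setting $\psi_0=(1-x)^{-\sigma}F$, we find $[(1-x)F']'+2\sigma F'+\sigma^2F=UF$. The coefficients of $F=\sum_{n\geq0}g_nx^{n+h}$ then obey
\begin{equation}\label{rec}
(n+1)(n+2h)\,g_{n+1}-\big[d_n-2\sigma(n+h)\big]g_n+\sigma^2g_{n-1}=0,\qquad d_n=(n+h)^2+b ,
\end{equation}
with $g_{-1}=0$. All $d_n$ are positive for $m^2l^2>-4$.

For $\sigma\neq0$ the series cannot terminate. By Poincar\'e's theorem~\cite{gautschi}, $g_{n+1}/g_n$ tends to one of the characteristic roots, $1$ or $0$. In the first case the radius of convergence is $1$, so $F$ is singular at $x=1$. In the second case Eq.~(\ref{rec}) gives $g_{n+1}/g_n\simeq\sigma^2/n^2$, the series is entire, and we have a QNM.

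The recurrence is quadratic in $\sigma$. However, the substitution
\begin{equation}
g_n=\frac{\sigma^n\,e_n}{\sqrt{n!\,\Gamma(n+2h)\,d_n}}
\end{equation}
turns it into the linear problem ${\sf K}e=\sigma^{-1}e$, where $\sf K$ is the real symmetric tridiagonal matrix
\begin{equation}\label{K}
{\sf K}_{nn}=\frac{2(n+h)}{d_n},\qquad
{\sf K}_{n,n+1}={\sf K}_{n+1,n}=\sqrt{\frac{(n+1)(n+2h)}{d_nd_{n+1}}} .
\end{equation}
In the two cases above, $e_{n+1}/e_n$ behaves as $n/\sigma$ and $\sigma/n$, respectively. The QNM condition is therefore equivalent to $e\in\ell^2$.

The entries of $\sf K$ are $O(1/n)$, so it is a compact self-adjoint operator. Its eigenvalues are simple, because $e_0$ determines the eigenvector. It is also positive, since for $e_n=\sqrt{d_n}\,v_n$ we have
\begin{equation}\label{ritz}
\frac{\langle e,{\sf K}e\rangle}{\langle e,e\rangle}=
\frac{\sum_n\big|\sqrt{n+2h}\,v_n+\sqrt{n+1}\,v_{n+1}\big|^2}{\sum_n\left[(n+h)^2+b\right]|v_n|^2}.
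\end{equation}
Let $\mu_0>\mu_1>\dots>0$ be its nonzero eigenvalues. {\it For all $m^2l^2>-4$ and all $\kappa$, the complete set of scalar QNFs is}
\begin{equation}\label{exact}
\omega_n=-\frac{2iM^{3/2}}{l\,\mu_n}
=-\frac{iM^{3/2}}{l}\left[n+\frac12+\frac{\sqrt{4+m^2l^2}}{3}+O(n^{-2/3})\right].
\end{equation}
The first equality is exact, and the second follows from (\ref{asym}).

The min-max principle applied to (\ref{ritz}) shows that every damping rate increases with $\kappa^2$. It also shows that finite truncations of $\sf K$ give upper bounds on each $\sigma_n=1/\mu_n$, which decrease to the exact value. The numerator of (\ref{ritz}) is at most $4\sum_n(n+h)|v_n|^2$. Together with the trial vector $v_n=\delta_{n0}$, this gives
\begin{equation}\label{bounds}
\min_{n\geq0}\frac{(n+h)^2+b}{4(n+h)}\leq\sigma_0\leq\frac{h^2+b}{2h}.
\end{equation}
For $\kappa=0$ the upper bound vanishes as $m^2l^2\to-4$, so the relaxation time diverges at the Breitenlohner-Freedman mass. For $b>0$ the lower bound is at least $\sqrt b/2$. The trial vector equal to $1$ for $|n-\sqrt b|\leq b^{1/4}$, and to $0$ otherwise, attains this value asymptotically. Thus, $\omega_0\simeq-iM|\kappa|/(2l)$ at large $|\kappa|$.

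We can now compare with the formula of~\cite{cop,mm}, which in our notation reads
\begin{equation}\label{old}
\sigma=\sqrt{7+\tfrac32m^2l^2+\frac{\kappa^2}{2M}+(3+6n)\alpha+6n(n+1)}-1-2n-\alpha .
\end{equation}
For $m=\kappa=n=0$ it gives $\sqrt{13}-3\approx0.606$. In this case
\begin{equation}
{\sf K}_{nn}=\frac1{n+1}+\frac1{n+2},\qquad{\sf K}_{n,n+1}=\frac1{n+2}.
\end{equation}
The leading $2\times2$ block gives $\mu_0\geq(7+\sqrt{13})/6$. After deleting the first row and column all row sums are at most $7/6$, so $\mu_1\leq7/6$. Therefore,
\begin{equation}
\sigma_0\leq\frac{7-\sqrt{13}}{6}<0.566,\qquad\sigma_1\geq\frac67 ,
\end{equation}
and $\sqrt{13}-3$ is not in the spectrum. Equation (\ref{old}) also gives the asymptotic spacing $\sqrt6-2$ for $\sigma_n$ instead of $1/2$, and it overestimates $\sigma_0$ at large $|\kappa|$ by a factor $2\sqrt2$. It rests on writing the Heun connection coefficients as elementary ratios of Gamma functions, whereas the exact coefficients involve additional infinite series~\cite{bilt}.

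\section{Gravitational Perturbation}

We now perturb the metric (\ref{bh}) itself, keeping the circular symmetry and taking $\omega\neq0$. In units $l=M=1$, so that $x=r^{-2}$ and $f=1-x$, we write
\begin{equation}
ds^2=g_{ab}\,dx^adx^b+r^2(d\phi+A_adx^a)^2 .
\end{equation}
Latin indices and $\nabla_a$ refer to the two-dimensional metric, and a hat denotes an orthonormal component. The reflection $\phi\to-\phi$ decouples the axial perturbation $A_a$ from the polar perturbations of $g_{ab}$ and $r$. In terms of the Schouten tensor $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$, the Lagrangian in (\ref{action}) is $R+13+2(S_{\mu\nu}S^{\mu\nu}-S^2)$. The background Einstein tensor is
\begin{equation}
G^\mu{}_\nu={\rm diag}(1,\;3-2x,\;9-2x).
\end{equation}

\subsection{Axial sector}

We define the gauge-invariant scalar $\Omega$ by $\partial_aA_b-\partial_bA_a=\Omega\,\epsilon_{ab}/r^3$. The Kaluza-Klein curvature formulas give the following contributions of $\Omega$:
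\begin{equation}
S_{a\hat\phi}=\frac{\epsilon_{ab}\nabla^b\Omega}{2r^2},\qquad
\delta S_{ab}=\frac{3\Omega^2}{8r^4}\,g_{ab},\qquad
\delta S_{\hat\phi\hat\phi}=-\frac{5\Omega^2}{8r^4},\qquad
\delta R=\frac{\Omega^2}{2r^4}.
\end{equation}
The quadratic Lagrangian is then
\begin{equation}
\delta R+4G^{\mu\nu}\delta S_{\mu\nu}+4S_{a\hat\phi}S^{a\hat\phi}
=-\frac1{r^4}\left[(\nabla\Omega)^2+(16-2x)\Omega^2\right].
\end{equation}
Varying with respect to $A_a$, with the measure $r\sqrt{-\det g_{ab}}$, we obtain
\begin{equation}\label{axial}
r^3\nabla_a\big(r^{-3}\nabla^a\Omega\big)-(16-2x)\Omega={\rm const}.
\end{equation}
As a check, the transformation $t\to t+\epsilon\phi$ produces $\Omega\propto4r^4-2r^2$, which solves this equation.

For $\omega\neq0$ the constant vanishes. Setting $\Omega=e^{-i\omega t}x^{-1/2}\psi$, we recover the equation of Section IV with
\begin{equation}\label{hbax}
h=\frac52,\qquad b=-\frac34 .
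\end{equation}
The two behaviors at infinity are $\Omega\sim r^{\mp4}$. The growing one gives $g_{t\phi}\sim r^6$ and destroys the Lifshitz asymptotics, so we must take $\psi=\psi_0$. Since $h^2+b>0$, the previous arguments apply with $\beta=b$, $k=0$, and $\nu=4/3$. {\it The axial QNFs are thus simple and purely damped.} They are given by the eigenvalues of (\ref{K}) with the parameters (\ref{hbax}), and
\begin{equation}\label{axasym}
\omega_n=-\frac{iM^{3/2}}{l}\left[n+\frac{11}{6}+O(n^{-2/3})\right].
\end{equation}

\subsection{Polar sector}

Let $P_{\mu\nu}=S_{\mu\nu}+\frac12g_{\mu\nu}$, and let $C_{\mu\nu\rho}=\nabla_\mu P_{\nu\rho}-\nabla_\nu P_{\mu\rho}$ be the Cotton tensor. The field equations of (\ref{action}) are $G_{\mu\nu}-\frac{13}2g_{\mu\nu}+K_{\mu\nu}=0$, where the tensor $K_{\mu\nu}$ of~\cite{nmg} equals $2\nabla^\lambda C_{\lambda\mu\nu}-2({\rm cof}\,S)_{\mu\nu}$. Here cof denotes the cofactor matrix. Since ${\rm cof}\,P={\rm cof}\,S-\frac12G+\frac14g$, they take the form
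\begin{equation}\label{eom}
\nabla^\lambda C_{\lambda\mu\nu}=({\rm cof}\,P)_{\mu\nu}+3g_{\mu\nu}.
\end{equation}

For $A_a=0$ we define
\begin{equation}
\varphi=P_{\hat\phi\hat\phi},\qquad H=(\nabla r)^2,\qquad{\cal U}=r^2\varphi+\tfrac12(H-r^2).
\end{equation}
The warped product then has
\begin{equation}
P_{ab}=(1-\varphi)g_{ab}-\frac{\nabla_a\nabla_br}{r},\qquad
C_{a\hat\phi\hat\phi}=\frac{\nabla_a{\cal U}}{r^2},\qquad
C_{abc}=\frac{g_{ac}\nabla_b{\cal U}-g_{bc}\nabla_a{\cal U}}{r^2}.
\end{equation}
The trace of (\ref{eom}), whose left side vanishes, and its $ab$ components become
\begin{gather}
\det\left(\delta^a_b-\frac{\nabla^a\nabla_br}{r}\right)=\varphi^2-9,\label{trace}\\
\frac1{r^2}\left[\nabla_a\nabla_b{\cal U}-g_{ab}\left(\nabla^2{\cal U}-\frac{\nabla r\cdot\nabla{\cal U}}{r}\right)\right]
=\varphi\,(g_{ab}P^c{}_c-P_{ab})+3g_{ab}.\label{ab}
\end{gather}

We choose the gauge $g_{ab}dx^adx^b=-{\cal N}^2dt^2+dr^2/H$. The background has ${\cal N}=r^3\sqrt f$, $H=r^2-1$, and $\varphi=3$. Because $H-r^2$ is a scalar that is constant on the background, its perturbation $\eta(r)e^{-i\omega t}$ is gauge invariant.

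On the background the matrix in (\ref{trace}) is ${\rm diag}(-2f,0)$, and in general its $rr$ entry is $1-\partial_rH/2r$. Linearizing, we get
\begin{equation}\label{lin1}
\delta\varphi=\frac{f}{6r}\,\partial_r\eta,\qquad6\,\delta{\cal U}=fr\,\partial_r\eta+3\eta .
\end{equation}
The $tr$ component of (\ref{ab}) is $\nabla_t\nabla_r{\cal U}=r\varphi\,\nabla_t\nabla_rr$, where $\nabla_t\nabla_rr=\partial_tH/2H$. After linearizing and dividing by $\omega$, it reads
\begin{equation}\label{lin2}
\left(r\partial_r-2-\frac1f\right)\delta{\cal U}+\frac{3\eta}{2f}=0 .
\end{equation}
Combining (\ref{lin1}) and (\ref{lin2}), we arrive at an equation in $x$ that does not contain the frequency,
\begin{equation}
x(1-x)\eta''+(1-3x)\eta'+\frac{3\eta}{2(1-x)}=0 .
\end{equation}
Its solutions are
\begin{equation}\label{eta}
\eta=(1-x)^{\gamma}\,{}_2F_1(\gamma,\gamma+2;2\gamma+2;1-x),\qquad\gamma=\frac{-1\pm i\sqrt5}{2}.
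\end{equation}

Regularity on the future horizon requires $(1-x)^\sigma\eta$ to be smooth. If $\eta\neq0$, it must then be proportional to one of the two functions (\ref{eta}), with $\sigma+\gamma$ a nonnegative integer. Hence ${\rm Re}\,\sigma\geq1/2$, whatever condition is imposed at infinity. Moreover, as $x\to0$ each function contains $\log x$ with the nonzero coefficient $-\Gamma(2\gamma+2)/[\Gamma(\gamma)\Gamma(\gamma+2)]$. Both are excluded if $H-r^2$ is required to stay bounded, as it does for the black holes (\ref{bh}).

If $\eta=0$, then $\delta\varphi=\delta{\cal U}=0$. The $rr$ component of (\ref{ab}) reduces to $\partial_r(\delta{\cal N}/{\cal N})=0$, and the perturbation is a reparametrization of time.

{\it Therefore, the $z=3$ black hole has no growing circularly symmetric gravitational mode. With $H-r^2$ bounded at infinity, its only circularly symmetric gravitational QNMs are the purely damped axial ones.}

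\section{Area Spectrum}

Maggiore's prescription~\cite{magg} is a semiclassical proposal, which we take as given. It identifies the transition frequency of the black hole with the limit of $|\omega_{n+1}|-|\omega_n|$. For every metric (\ref{family}) with $2z>p$, Eq.~(\ref{asym}) gives
\begin{equation}
\Delta\omega=2\pi T ,
\end{equation}
independently of the mass and momentum of the field. For the NMG black hole the gravitational modes (\ref{axasym}) give the same value. Using the first law $d{\cal M}=TdS$, the adiabatic invariant~\cite{kuns} is
\begin{equation}
I=\int\frac{d{\cal M}}{\Delta\omega}=\frac{S}{2\pi}.
\end{equation}
The Bohr-Sommerfeld rule $I=n\hbar$ then yields $S=2\pi n\hbar$ for this whole class of black holes.

The NMG solution has ${\cal M}=M^2/4G$ and $S=A/G$, with $A=2\pi r_+$~\cite{mm}. Thus,
\begin{equation}
A=2\pi G\,n\hbar .
\end{equation}
In the normalization ${\cal M}=M^2/2$ of~\cite{cop} this is $A=\pi n\hbar$, which replaces $A=2\pi(\sqrt6-2)n\hbar$.

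\section{Concluding Remarks}

We have shown that the scalar QNM problem of the three-dimensional Lifshitz black hole is equivalent to the eigenvalue problem of the positive matrix (\ref{K}). This confirms the stability found in~\cite{cop} and proves that every mode is purely damped, while it changes both the frequencies and the area quantum.

Pure damping does not depend on this reduction. At zero momentum it holds whenever $2z\geq p$, and for the EMD branes we proved that this threshold is sharp. The condition says that $g_{tt}$ stays bounded as $r\to0$. This agrees with the known relation between oscillating high overtones and geodesics that bounce off the singularity~\cite{fhks,fl,hz}, although our result concerns every overtone.

For metric perturbations we have established mode stability in the circularly symmetric sector. Perturbations that depend on $\phi$ couple the axial and polar fields and are not covered here. The full gravitational stability of this black hole therefore remains open.

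\begin{thebibliography}{99}

\bibitem{rw} T.~Regge and J.~A.~Wheeler, Phys.\ Rev.\ {\bf 108}, 1063 (1957).

\bibitem{vish} C.~V.~Vishveshwara, Nature {\bf 227}, 936 (1970).

\bibitem{bcs} E.~Berti, V.~Cardoso, and A.~O.~Starinets, Class.\ Quant.\ Grav.\ {\bf 26}, 163001 (2009).

\bibitem{hh} G.~T.~Horowitz and V.~E.~Hubeny, Phys.\ Rev.\ D {\bf 62}, 024027 (2000).

\bibitem{bek} J.~D.~Bekenstein, Lett.\ Nuovo Cim.\ {\bf 11}, 467 (1974).

\bibitem{hod} S.~Hod, Phys.\ Rev.\ Lett.\ {\bf 81}, 4293 (1998).

\bibitem{kuns} G.~Kunstatter, Phys.\ Rev.\ Lett.\ {\bf 90}, 161301 (2003).

\bibitem{magg} M.~Maggiore, Phys.\ Rev.\ Lett.\ {\bf 100}, 141301 (2008).

\bibitem{aggh} E.~Ay\'on-Beato, A.~Garbarz, G.~Giribet, and M.~Hassa\"ine, Phys.\ Rev.\ D {\bf 80}, 104029 (2009).

\bibitem{nmg} E.~A.~Bergshoeff, O.~Hohm, and P.~K.~Townsend, Phys.\ Rev.\ Lett.\ {\bf 102}, 201301 (2009).

\bibitem{cop} B.~Cuadros-Melgar, J.~de Oliveira, and C.~E.~Pellicer, Phys.\ Rev.\ D {\bf 85}, 024014 (2012) [arXiv:1110.4856].

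\bibitem{mm} Y.~S.~Myung and T.~Moon, Phys.\ Rev.\ D {\bf 86}, 024006 (2012) [arXiv:1204.2116].

\bibitem{gia} A.~Giacomini, G.~Giribet, M.~Leston, J.~Oliva, and S.~Ray, Phys.\ Rev.\ D {\bf 85}, 124001 (2012) [arXiv:1203.0582].

\bibitem{abd} E.~Abdalla, O.~P.~F.~Piedra, F.~S.~Nu\~nez, and J.~de Oliveira, Phys.\ Rev.\ D {\bf 88}, 064035 (2013) [arXiv:1211.3390].

\bibitem{sv} W.~Sybesma and S.~Vandoren, JHEP {\bf 05}, 021 (2015) [arXiv:1503.07457].

\bibitem{gjsv} U.~G\"ursoy, A.~Jansen, W.~Sybesma, and S.~Vandoren, arXiv:1602.01375.

\bibitem{ksst} V.~Ker\"anen, W.~Sybesma, P.~Szepietowski, and L.~Thorlacius, arXiv:1611.09371.

\bibitem{amano} M.~A.~G.~Amano, arXiv:2611.20673.

\bibitem{mn} L.~Motl and A.~Neitzke, Adv.\ Theor.\ Math.\ Phys.\ {\bf 7}, 307 (2003).

\bibitem{ddt} P.~Dorey, C.~Dunning, and R.~Tateo, J.\ Phys.\ A {\bf 34}, 5679 (2001).

\bibitem{shin} K.~C.~Shin, Commun.\ Math.\ Phys.\ {\bf 229}, 543 (2002).

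\bibitem{leaver} E.~W.~Leaver, Proc.\ R.\ Soc.\ London A {\bf 402}, 285 (1985).

\bibitem{ikebe} Y.~Ikebe, Math.\ Comp.\ {\bf 29}, 878 (1975).

\bibitem{taylor} M.~Taylor, arXiv:0812.0530.

\bibitem{olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~6.

\bibitem{ah} L.~Ahlfors and M.~Heins, Ann.\ Math.\ {\bf 50}, 341 (1949).

\bibitem{kst} A.~Kostenko, A.~Sakhnovich, and G.~Teschl, Inverse Problems {\bf 26}, 105013 (2010).

\bibitem{gautschi} W.~Gautschi, SIAM Rev.\ {\bf 9}, 24 (1967).

\bibitem{bilt} G.~Bonelli, C.~Iossa, D.~Panea Lichtig, and A.~Tanzini, Commun.\ Math.\ Phys.\ {\bf 397}, 635 (2023).

\bibitem{fhks} L.~Fidkowski, V.~Hubeny, M.~Kleban, and S.~Shenker, JHEP {\bf 02}, 014 (2004).

\bibitem{fl} G.~Festuccia and H.~Liu, JHEP {\bf 04}, 044 (2006).

\bibitem{hz} S.~A.~Hartnoll and A.~Zhiboedov, arXiv:2609.07514.

\end{thebibliography}
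\end{document}
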